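\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{{\bf A short proof of the comparability of the capacities $\gamma_\alpha$ and $\gamma_{\alpha,+}$ associated with signed Riesz kernels}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{teo}{Theorem}
\newtheorem{co}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma_\alpha}
\newcommand{\gam}{\gamma_{\alpha,+}}
\newcommand{\gaop}{\gamma_{\alpha,op}}
\newcommand{\test}{{\cal C}_0^\infty}
\begin{document}
\maketitle

\begin{abstract}
We give an elementary and self-contained proof that, for all $0<\al<n$, the
capacity associated with the kernel $x/|x|^{1+\al}$ in $\Rn$ is comparable to
its version defined by positive measures. The proof uses duality and a covering
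by balls, and needs no $T(b)$ or $T(1)$ theorem and no induction on scales.
\end{abstract}

\section{Introduction}

Let $0<\al<n$ and let $K=(K_1,\dots,K_n)$ be the signed Riesz kernel
$K(x)=x/|x|^{1+\al}$ in $\Rn$. The associated capacity of a compact set
$E\subset\Rn$ is
\begin{equation}\label{ga}
\ga(E)=\sup|\langle T,1\rangle|,
\end{equation}
where $T$ ranges over the real distributions with support in $E$ for which
$\|K_i*T\|_\infty\le1$, $1\le i\le n$. Allowing only positive Radon measures in
(\ref{ga}) gives a second capacity, $\gam(E)\le\ga(E)$. For $\al=n-1$, $\ga$ is
the Lipschitz harmonic capacity of Paramonov \cite{paramonov}. Our subject is the
following theorem of Prat \cite[Theorem 1]{prat}.

\begin{teo}\label{main}
Let $0<\al<n$. There is a constant $C=C(n,\al)$ such that every compact set
$E\subset\Rn$ satisfies
$$\ga(E)\le C\,\gam(E).$$
\end{teo}

The case $n=2$, $\al=1$ follows from Tolsa's theorem on analytic capacity
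\cite{tolsa}. Volberg \cite{volberg} treated $\al=n-1$, and Mateu, Prat and
Verdera \cite{mpv} treated $0<\al<1$ by means of Wolff potentials. The only proof
known to us for the whole range is that of \cite{prat}, which adapts the scheme
of \cite{tolsa} and \cite{volberg}. There one replaces $E$ by a set built at an
intermediate scale, runs an induction on scales, and applies the $T(b)$ theorem
for suppressed kernels of Nazarov, Treil and Volberg \cite{ntv} (see \cite{fv} for
a recent detailed treatment in $\Rn$). The resulting $L^2$ estimate is then
converted into a bounded potential by non-doubling Calder\'on-Zygmund theory.

Two recent preprints concern related capacities. Sarkar \cite{sarkar} proves that
analytic capacity is subadditive, using Szeg\H o kernels and theta functions. In
\cite{caloric} certain fractional caloric capacities are shown to equal their
positive versions; as below, the distribution is tested against a potential.

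Our argument is as follows. By the Hahn-Banach theorem there is a vector field
$g$, with $\|g\|_1$ as close to $\gam(E)$ as we like, whose potential
$u=\sum_iK_i*g_i$ exceeds $1$ on $E$. If $T$ competes in (\ref{ga}), then
$|\langle T,u\rangle|\le C\|g\|_1$, so it is enough to estimate
$\langle T,u-1\rangle$. At a point of $E$, the truncations of the integral
defining $u$ move continuously from a value larger than $1$ to the value $0$.
Hence one of them \emph{equals} $1$. On a suitable ball $B$ about that point,
$u-1$ is therefore the potential of the nearby part of $g$ plus a small smooth
function, and both contribute at most $C\int_B|g|$. It remains to add these
estimates over a disjoint family of balls.

The auxiliary tools are known, and we credit them where they appear. We prove all
of them, so that Theorem \ref{main} depends only on textbook facts. What we
believe to be new is the choice of balls in Lemma \ref{ball} and its use in a
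direct estimate of $\langle T,u-1\rangle$. We point out that the argument needs a
real valued $u$, and hence bounds for each of the potentials $K_i*T$. It does not
reprove Tolsa's theorem for analytic capacity itself, where $T$ is complex and
only $\frac1z*T$ is assumed to be bounded.

As in \cite{prat}, Theorem \ref{main} yields countable semiadditivity. The
capacity of a Borel set is the supremum of the capacities of its compact subsets.

\begin{co}\label{semi}
If a compact set $E\subset\Rn$ is the union of Borel sets $E_1,E_2,\dots$, then
$$\ga(E)\le C\sum_{i=1}^\infty\ga(E_i).$$
\end{co}

Section 2 recalls how the corollary follows from the theorem, and is not used
afterwards. Section 3 contains short proofs of the growth and localization
estimates, Section 4 the duality argument, and Section 5 the proof of Theorem
\ref{main}.

As in \cite{prat}, constants $C$ depend only on $n$ and $\al$. Balls are open, and
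$aB$ is the ball with the centre of $B$ and $a$ times its radius. Vectors are
measured in the Euclidean norm, and $s$ always denotes a multi-index. We fix a
function $\rho\in\test(B(0,1))$ with $\rho\ge0$ and $\int\rho=1$. We also fix a
radial function $\eta\in\test(\{1/2<|x|<2\})$ with
$\sum_{j\in\Z}\eta(2^{-j}x)=1$ for $x\ne0$.

\section{Proof of Corollary \ref{semi}}

Let $\gaop(E)$ be the supremum of $\mu(E)$ over the positive Radon measures $\mu$
supported on $E$ such that $\mu(B(x,r))\le r^\al$ for all $x$ and $r$, and such
that the operators
$$h\mapsto\int_{|x-y|>\ep}K(x-y)h(y)\,d\mu(y),\qquad \ep>0,$$
have norm at most $1$ on $L^2(\mu)$. It is a standard fact about positive
measures that
\begin{equation}\label{op}
C^{-1}\gaop(E)\le\gam(E)\le C\gaop(E)
\end{equation}
for all compact $E$; see \cite[Section 2]{prat} and the reference given there.

Take a measure $\mu$ as in the definition of $\gaop(E)$. Both conditions on $\mu$
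pass to its restriction to a compact set $F\subset E_i$, so (\ref{op}) gives
$\mu(F)\le C\ga(E_i)$. By inner regularity,
$\mu(E)\le\sum_i\mu(E_i)\le C\sum_i\ga(E_i)$. Now take the supremum over $\mu$
and use (\ref{op}) and Theorem \ref{main}. \qed

\section{Localization of Riesz potentials}

The two estimates of this section are known; see \cite{paramonov} for $\al=n-1$,
and \cite[Lemma 3.1]{mpv} and \cite[Section 3]{prat} in general. We need them only
for smooth functions, for which the proofs are brief.

Call a real function $f\in\test(\Rn)$ \emph{admissible} if $|K*f|\le1$ on $\Rn$.
A \emph{bump} on a ball $B$ of radius $r$ is a function $\varphi\in\test(B)$ with
$$|\partial^s\varphi|\le r^{-|s|},\qquad 0\le|s|\le n.$$
The potential of $y\mapsto r^{n-\al}f(x+ry)$ is $y\mapsto(K*f)(x+ry)$. Thus in
the next two proofs we may assume that $B=B(0,1)$.

\subsection{Growth}

\begin{lemma}\label{growth}
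If $f$ is admissible and $\varphi$ is a bump on a ball $B$ of radius $r$, then
$$\Big|\int f\varphi\Big|\le Cr^\al.$$
\end{lemma}

\begin{proof}
We have $\widehat K(\xi)=c\,\xi|\xi|^{\al-n-1}$ with $c\ne0$ (see
\cite[Chapter III, \S3.3]{stein}). Define an odd vector valued Schwartz function
$\psi$ by $\widehat\psi(\xi)=c^{-1}\xi|\xi|^{n-\al-1}\eta(\xi)$, and put
$\psi_j(x)=2^{jn}\psi(2^jx)$. Then
$$2^{j(n-\al)}\,\widehat{\psi_j}(\xi)\cdot\widehat K(\xi)=\eta(2^{-j}\xi),$$
and Plancherel's theorem gives
$$\Big|\int f\varphi\Big|
\le\sum_{j\in\Z}2^{j(n-\al)}\Big|\int(K*f)\cdot(\psi_j*\varphi)\Big|
\le\sum_{j\in\Z}2^{j(n-\al)}\|\psi_j*\varphi\|_1.$$
For $j<0$ we use $\|\psi_j*\varphi\|_1\le\|\psi\|_1\|\varphi\|_1\le C$. For
$j\ge0$, since all the moments of $\psi$ vanish, Taylor's formula gives
$\|\psi_j*\varphi\|_1\le C2^{-jn}\|\nabla^n\varphi\|_1\le C2^{-jn}$. The sum is
therefore at most $C\sum_{j<0}2^{j(n-\al)}+C\sum_{j\ge0}2^{-j\al}$, which is
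finite because $0<\al<n$.
\end{proof}

\subsection{Multiplication by a bump}

\begin{lemma}\label{local}
If $f$ is admissible and $\varphi$ is a bump on a ball $B$, then
$$|K*(\varphi f)|\le C\quad\mbox{on }\Rn.$$
\end{lemma}

\begin{proof}
If $|x|\ge2$, each function $y\mapsto K_i(x-y)\varphi(y)$ is $C$ times a bump on
$B=B(0,1)$, and Lemma \ref{growth} applies. Let $|x|<2$. The kernel $L=K*\rho$ is
smooth, and $|L*f|=|\rho*(K*f)|\le1$. Hence, if we set
$$\kappa(y)=K(x-y)\varphi(y)-\varphi(x)\,(K-L)(x-y),$$
then $(K*(\varphi f))(x)$ differs from $\int\kappa f$ by at most $2$.

Let $\ep=\min(1,\al)$ and $|s|\le n$. For $0<|x-y|\le4$ write
$$\kappa(y)=K(x-y)(\varphi(y)-\varphi(x))+\varphi(x)L(x-y).$$
By the Leibniz formula and the mean value theorem,
$$|\partial^s\kappa(y)|\le C|x-y|^{1-\al-|s|}+C\le C|x-y|^{\ep-\al-|s|}.$$
For $|x-y|>4$ we have $\kappa(y)=-\varphi(x)(K-L)(x-y)$, and the mean value
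theorem gives
$$|\partial^s\kappa(y)|\le C|x-y|^{-1-\al-|s|}.$$
Consequently, each component of $\kappa(y)\eta(2^{-j}(x-y))$ is
$C2^{-j\al-\ep|j|}$ times a bump on $B(x,2^{j+1})$. Since $\kappa f$ is
integrable, we may sum over $j$, and Lemma \ref{growth} yields
$|\int\kappa f|\le C\sum_{j\in\Z}2^{-\ep|j|}\le C$.
\end{proof}

\section{A dual property of the capacity $\gam$}

For a bounded, compactly supported vector field $g:\Rn\to\Rn$ put
$$Ug(x)=\int K(x-y)\cdot g(y)\,dy.$$
The integral converges absolutely and $Ug$ is continuous, because $\al<n$. Since
$K$ is odd, Fubini's theorem shows that
\begin{equation}\label{fubini}
\int Ug\,d\nu=-\int g\cdot(K*\nu)\,dx
\end{equation}
for every finite real measure $\nu$ with compact support.

The next lemma is a standard separation argument, of the kind used by Davie and
\O ksendal \cite{do}; see also \cite[Chapter 4]{book}.

\begin{lemma}\label{dual}
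Let $E\subset\Rn$ be a non-empty compact set and let $\lambda>\gam(E)$. Then there
is a vector field $g\in\test(\Rn;\Rn)$ with $\|g\|_1\le\lambda$ and $Ug>1$ on $E$.
\end{lemma}

\begin{proof}
In the space of real continuous functions on $E$, consider the convex sets
$$A=\{Ug|_E:\ g\in\test(\Rn;\Rn),\ \|g\|_1\le\lambda\},\qquad
V=\{v:\ v>1\mbox{ on }E\}.$$
Suppose that they are disjoint. As $V$ is open, the Hahn-Banach theorem provides
a real measure $\mu\ne0$ on $E$ with $\int u\,d\mu\le\int v\,d\mu$ for all
$u\in A$ and $v\in V$. The set $V$ is stable under the addition of non-negative
functions, so $\mu$ is positive, and we may assume $\mu(E)=1$. Letting $v$
decrease to $1$ and using (\ref{fubini}), we find that
$-\int g\cdot(K*\mu)\le1$ for all test fields $g$ with $\|g\|_1\le\lambda$. Hence
$|K*\mu|\le1/\lambda$ almost everywhere. The measure $\lambda\mu$ then shows that
$\gam(E)\ge\lambda$, a contradiction.
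\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The choice of the balls}

The following lemma is the main step. Stopping where a truncated integral crosses
a threshold, and enlarging a ball until it becomes doubling, are familiar devices
in non-doubling Calder\'on-Zygmund theory (see \cite{ntv} and \cite{book}). Here
we exploit the fact that the threshold is attained exactly.

\begin{lemma}\label{ball}
Let $g\in\test(\Rn;\Rn)$, let $u=Ug$ and suppose that $u(x)>1$. Then there is a
ball $B$ centred at $x$ such that
$$\Big|\int f\varphi\,(u-1)\Big|\le C\int_B|g|$$
for every admissible $f$ and every bump $\varphi$ on $4B$.
\end{lemma}

\begin{proof}
For $t\ge0$ set
$$I(t)=\int_{|x-y|>t}K(x-y)\cdot g(y)\,dy,\qquad m(t)=\int_{|x-y|<t}|g(y)|\,dy.$$
The function $I$ is continuous, $I(0)>1$, and $I(t)=0$ for large $t$. Choose
$t_0>0$ with $I(t_0)=1$. The function $m(t)/t^{\al+1/2}$ is continuous on
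$[t_0,\infty)$ and tends to $0$ at infinity, so it attains its maximum at some
$r\ge t_0$. Put $B=B(x,r)$ and $\theta=m(r)/r^\al$. Then
\begin{equation}\label{doubling}
m(t)\le\theta\,t^\al\,(t/r)^{1/2}\qquad\mbox{for all }t\ge t_0.
\end{equation}
We split $u=v+w$, where $v=U(g\chi_{\Rn\setminus8B})$ and $w=U(g\chi_{8B})$.

By (\ref{fubini}), Lemma \ref{local} and (\ref{doubling}),
\begin{equation}\label{near}
\Big|\int f\varphi\,w\Big|=\Big|\int_{8B}g\cdot\big(K*(\varphi f)\big)\Big|
\le C\,m(8r)\le C\,m(r).
\end{equation}

We turn to $v-1$. Since $v(x)=I(8r)$ and $I(t_0)=1$, a decomposition into dyadic
annuli and (\ref{doubling}) give
$$|v(x)-1|\le\int_{t_0<|x-y|\le8r}\frac{|g(y)|}{|x-y|^\al}\,dy
\le C\theta\sum_{j\ge0:\ 2^jt_0\le8r}\Big(\frac{2^jt_0}{r}\Big)^{1/2}\le C\theta.$$
The function $v$ is smooth on $4B$. For $z\in4B$ and $1\le|s|\le n$ we get, in the
same way,
$$|\partial^sv(z)|\le C\int_{|x-y|\ge8r}\frac{|g(y)|}{|x-y|^{\al+|s|}}\,dy
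\le\frac{C\theta}{r^{|s|}}\sum_{j\ge3}2^{j(1/2-|s|)}\le\frac{C\theta}{r^{|s|}}.$$
In particular $|v-1|\le C\theta$ on all of $4B$. Thus $\varphi\,(v-1)$ is
$C\theta$ times a bump on $4B$, and Lemma \ref{growth} gives
$$\Big|\int f\varphi\,(v-1)\Big|\le C\theta r^\al=C\,m(r).$$
Adding this to (\ref{near}) proves the lemma.
\end{proof}

\subsection{A partition of unity}

To sum the local estimates we use a version for balls of the lemma of Harvey and
Polking \cite[Lemma 3.1]{hp}. Note that the balls $4B_j$ need not have bounded
overlap.

\begin{lemma}\label{partition}
Let $B_1,\dots,B_N$ be pairwise disjoint balls. There are functions $\varphi_j$
such that $C^{-1}\varphi_j$ is a bump on $4B_j$ and $\sum_j\varphi_j=1$ on
$\bigcup_j3B_j$.
\end{lemma}

\begin{proof}
Order the balls so that their radii satisfy $r_1\ge\dots\ge r_N$. Take
$\phi_j\in\test(4B_j)$ with $0\le\phi_j\le1$, $\phi_j=1$ on $3B_j$, and
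$|\partial^s\phi_j|\le Cr_j^{-|s|}$ for $|s|\le n$. Define
$$\varphi_j=\phi_j\prod_{i<j}(1-\phi_i).$$
Then $0\le\varphi_j\le1$, and $\sum_j\varphi_j=1-\prod_j(1-\phi_j)$ equals $1$ on
$\bigcup_j3B_j$.

Given $y\in\Rn$ and $R>0$, at most $10^n$ indices $i$ satisfy both $y\in4B_i$ and
$R\le r_i<2R$, because the corresponding balls $B_i$ are disjoint and lie in
$B(y,10R)$. Therefore
\begin{equation}\label{sum}
\sum_{i\le j}|\partial^s\phi_i(y)|\le C\sum_{k\ge0}(2^kr_j)^{-|s|}
\le Cr_j^{-|s|},\qquad1\le|s|\le n.
\end{equation}
All the factors of $\varphi_j$ take values in $[0,1]$. Hence, by the Leibniz
formula, $|\partial^s\varphi_j|$ is at most the sum of a bounded number of products
$$\prod_{l=1}^p\Big(\sum_{i\le j}|\partial^{s_l}\phi_i|\Big),$$
where $s_1,\dots,s_p$ are non-zero multi-indices with sum $s$. By (\ref{sum}),
each such product is at most $Cr_j^{-|s|}$.
\end{proof}

\subsection{End of the proof}

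We may assume that $E\ne\emptyset$ and $\gam(E)<\infty$. Let $T$ be a real
distribution supported on $E$ with $\|K_i*T\|_\infty\le1$ for $1\le i\le n$. Fix
$\lambda>\gam(E)$, take $g$ as in Lemma \ref{dual}, and put $u=Ug$. Set
$$f=n^{-1/2}\rho_\delta*T,\qquad\rho_\delta(x)=\delta^{-n}\rho(x/\delta).$$
Then $f$ is admissible, since $K*f=n^{-1/2}\rho_\delta*(K*T)$, and
$\int f=n^{-1/2}\langle T,1\rangle$. As $u$ is continuous and $u>1$ on $E$, we can
choose $\delta$ so small that $u>1$ on the support of $f$.

Lemma \ref{ball} attaches a ball to each point of this support, and finitely many
of these balls cover it. By Vitali's covering lemma we can select among them
pairwise disjoint balls $B_1,\dots,B_N$ whose triples still cover the support.
With the functions $\varphi_j$ of Lemma \ref{partition} we obtain
$$\Big|\int f\,(u-1)\Big|\le\sum_{j=1}^N\Big|\int f\varphi_j\,(u-1)\Big|
\le C\sum_{j=1}^N\int_{B_j}|g|\le C\lambda.$$
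On the other hand, (\ref{fubini}) gives $|\int fu|\le\|g\|_1\le\lambda$. Therefore
$$|\langle T,1\rangle|=n^{1/2}\Big|\int f\Big|\le C\lambda.$$
Taking the supremum over $T$ and letting $\lambda$ decrease to $\gam(E)$, we
conclude that $\ga(E)\le C\gam(E)$. \qed

\begin{thebibliography}{MPV}

\bibitem[Cal]{caloric} \emph{Fractional caloric capacities: equality and
subadditivity}, preprint (2026), arXiv:2612.16295.

\bibitem[D\O]{do} A. M. Davie and B. \O ksendal, \emph{Analytic capacity and
differentiability properties of finely harmonic functions}, Acta Math. {\bf 149}
(1982), 127--152.

\bibitem[F]{fv} M. Fern\`andez-Vilaseca, \emph{A $Tb$ type theorem for suppressed
kernels}, preprint (2026), arXiv:2606.26401.

\bibitem[HP]{hp} R. Harvey and J. Polking, \emph{Removable singularities of
solutions of linear partial differential equations}, Acta Math. {\bf 125} (1970),
39--56.

\bibitem[MPV]{mpv} J. Mateu, L. Prat and J. Verdera, \emph{The capacity associated
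to signed Riesz kernels, and Wolff potentials}, J. Reine Angew. Math. {\bf 578}
(2005), 201--223.

\bibitem[NTV]{ntv} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on
non-homogeneous spaces that proves a conjecture of Vitushkin}, arXiv:1401.2479.

\bibitem[Pa]{paramonov} P. V. Paramonov, \emph{On harmonic approximation in the
$C^1$-norm}, Math. USSR-Sb. {\bf 71} (1992), 183--207.

\bibitem[Pr]{prat} L. Prat, \emph{On the semiadditivity of the capacities
associated with signed vector valued Riesz kernels}, Trans. Amer. Math. Soc.
{\bf 364} (2012), 5673--5691; arXiv:1007.2122.

\bibitem[Sa]{sarkar} A. D. Sarkar, \emph{Subadditivity of analytic capacity},
preprint (2026), arXiv:2612.12389.

\bibitem[St]{stein} E. M. Stein, \emph{Singular integrals and differentiability
properties of functions}, Princeton University Press, 1970.

\bibitem[T1]{tolsa} X. Tolsa, \emph{Painlev\'e's problem and the semiadditivity of
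analytic capacity}, Acta Math. {\bf 190} (2003), 105--149.

\bibitem[T2]{book} X. Tolsa, \emph{Analytic capacity, the Cauchy transform, and
non-homogeneous Calder\'on-Zygmund theory}, Progress in Mathematics 307,
Birkh\"auser, 2014.

\bibitem[V]{volberg} A. Volberg, \emph{Calder\'on-Zygmund capacities and operators
on nonhomogeneous spaces}, CBMS Regional Conference Series in Mathematics 100,
Amer. Math. Soc., 2003.

\end{thebibliography}

\end{document}
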